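\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cA}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the convergence rates in the nonrelativistic limit of the cubic Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the long time error estimates of Bao, Lu and Zhang for the Schr\"odinger approximation of the cubic Klein-Gordon equation in $\R^3$. For the defocusing equation with data in $H^s$, $s>4+\frac32$, the error is at most $C(1+t)\e^2$ in $H^{s-4}$ up to times of order $\e^{-4/3}$. This single estimate contains both parts of their main theorem and needs no $L^1$ assumption. It follows from one explicit corrector and Gronwall's inequality, and no dispersive estimate for the Klein-Gordon equation is used. The same stability lemma gives their expansion to arbitrary order and their result for the focusing equation.
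\end{abstract}

{\bf Keywords}: nonrelativistic limit; Klein-Gordon equation; Schr\"odinger approximation; long time error estimates.

\section{Introduction}

\subsection{Setting}

We are concerned with real-valued solutions $u=u_\e$ of the Cauchy problem
\begin{gather}
Pu+\lambda u^3=0,\qquad P:=\e^2\p_t^2-\Delta+\e^{-2},\qquad t>0,\ x\in\R^3,\label{KG}\\
u(0)=\phi,\qquad \e^2\p_tu(0)=\psi.\label{data}
\end{gather}
Here $\lambda\in\R\setminus\{0\}$, the parameter $\e\in(0,1]$ plays the role of the inverse speed of light, and $\phi,\psi\in H^s=H^s(\R^3)$ are real and independent of $\e$. For small $\e$ the solution is expected to be close to
\begin{equation}\label{u0}
u_0:=e^{i\theta}g+e^{-i\theta}\bar g,\qquad \theta:=t/\e^2,
\end{equation}
where $g$ solves the cubic Schr\"odinger equation
\begin{equation}\label{NLS}
2i\p_tg-\Delta g+3\lambda|g|^2g=0,\qquad g(0)=\tfrac12(\phi-i\psi).
\end{equation}

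On bounded time intervals, this limit was justified in the energy space by Machihara, Nakanishi and Ozawa \cite{MNO} and by Masmoudi and Nakanishi \cite{MN}. The computations in \cite{BZ,SZ} suggested that the error grows linearly in time. Bao, Lu and Zhang confirmed this in \cite[Theorem 1.4]{BLZ}: if $\lambda>0$ and $\phi,\psi\in H^s\cap L^1$, then
\begin{equation}\label{BLZ}
\begin{aligned}
\|(u-u_0)(t)\|_{H^{s-8}}&\le C(1+t)\e^2 &&\text{for } t\le T_0\e^{-1}, &&\text{if } s>8+\tfrac32,\\
\|(u-u_0)(t)\|_{H^{s-4}}&\le C(1+t)\e &&\text{for } t\le T_0\e^{-1/2}, &&\text{if } s>4+\tfrac32.
\end{aligned}
\end{equation}
They also obtained an expansion to arbitrary order \cite[Theorem 1.5]{BLZ}. Their method is nonlinear geometric optics for an equivalent first order system. It was carried over to two dimensions in \cite{LH}.

Later work on \eqref{KG} in three dimensions measures the error in $L^2$. Lei and Wu \cite{LW} proved the bound $C(\e^2+(\e^2t)^{\alpha/4})$ for $H^\alpha$ data, $2\le\alpha\le4$, and Shen, Wang and Zheng \cite{SWZ} treated the next order. Li, Li and Yang \cite{LLY} proved a uniform $O(\e^2)$ bound for the Schr\"odinger-wave approximation. These results hold for all times and allow rougher data. They use Strichartz estimates for the Klein-Gordon group together with normal forms or profile decompositions. Our aim is to reach the high Sobolev estimates of \cite{BLZ} as directly as possible.

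We write $\|f\|_{W^{r,p}}:=\|(1-\Delta)^{r/2}f\|_{L^p}$. For an interval $J$, we let $X^r(J)$ be the space of $a\in C(J;H^r)$ for which
\[
\|a\|_{X^r(J)}:=\|a\|_{L^\infty(J;H^r)}+\|a\|_{L^2(J;W^{r,6})}
\]
is finite, and we put $X^r_T:=X^r([0,T])$.

\subsection{Main results}

For $s>\frac32$, let $g\in C([0,T^*);H^s)$ be the maximal solution of \eqref{NLS}. To treat both signs of $\lambda$ together, we set
\[
I:=[0,\infty)\ \text{ if }\lambda>0,\qquad I:=[0,T_1]\ \text{ if }\lambda<0,
\]
where $T_1\in(0,T^*)$ is arbitrary. All we need to know about $g$ is the following classical fact (see \cite{GV,CKSTT}), whose short proof is recalled in Section \ref{sec:NLS}.

\begin{proposition}\label{prop:NLS}
Let $s>\frac32$. Then $I\subset[0,T^*)$ and $M:=\|g\|_{X^s(I)}<\infty$. If $\lambda>0$, then $M$ is bounded in terms of $s$, $\lambda$ and $\|(\phi,\psi)\|_{H^s}$.
\end{proposition}

From now on, constants depend only on $s$, $\lambda$, $M$ and the order $N$ introduced below. They never depend on $\e$ or on time. The main result is the following.

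\begin{theorem}\label{thm:main}
Let $\phi,\psi\in H^s$ with $s>4+\frac32$. There are $T_0\in(0,1]$ and $C$ such that, for every $\e\in(0,1]$, the problem \eqref{KG}--\eqref{data} has a unique solution $u\in C(I_\e;H^{s-4})$ on $I_\e:=I\cap[0,T_0\e^{-4/3}]$, and
\begin{equation}\label{main}
\|(u-u_0)(t)\|_{H^{s-4}}\le C(1+t)\e^2,\qquad t\in I_\e.
\end{equation}
\end{theorem}

For $\lambda>0$ we have $I_\e=[0,T_0\e^{-4/3}]$, so \eqref{main} implies both lines of \eqref{BLZ}. Each further order of approximation costs four derivatives and one power of $1+t$.

\begin{theorem}\label{thm:high}
Let $N\ge0$ be an integer and let $\phi,\psi\in H^s$ with $s>4N+4+\frac32$. There are amplitudes $u_{j,p}=\overline{u_{j,-p}}$, $0\le j\le N$, independent of $\e$, with $u_{0,1}=g$ and
\begin{equation}\label{amp}
\|u_{j,p}(t)\|_{H^{s-4j}}\le C(1+t)^j,\qquad t\in I,
\end{equation}
such that the functions $u_j:=\sum_{p\ {\rm odd},\,|p|\le2j+1}e^{ip\theta}u_{j,p}$ satisfy
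\begin{equation}\label{high}
\Big\|\Big(u-\sum_{j=0}^N\e^{2j}u_j\Big)(t)\Big\|_{H^{s-4N-4}}\le C\big(\e^2(1+t)\big)^{N+1},\qquad t\in I_\e.
\end{equation}
\end{theorem}

\begin{remark}\rm
Theorem \ref{thm:high} contains \cite[Theorem 1.5]{BLZ}. In the notation used there, $K_a=2N$, our $u_j$ is the term of index $2j$, and the last term $u_{K_a+2}$ may be taken to be zero. For $\lambda>0$ and $N\ge1$, the bounds stated there are $C(1+t)^{2j-1}$ in \eqref{amp} for $j\ge1$, and $C(1+t)^{2N}\e^{2N+1}$ in \eqref{high} for $t\le T_0/\e$. Both follow from ours.

For $\lambda<0$ we have $I_\e=[0,T_1]$ as soon as $\e\le(T_0/T_1)^{3/4}$. Hence the lifespan $T_\e^*$ of $u$ satisfies $\liminf_{\e\to0}T^*_\e\ge T^*$, and the errors in \eqref{main} and \eqref{high} are $O(\e^2)$ and $O(\e^{2N+2})$ on $[0,T_1]$. As in the proof in \cite{BLZ}, $\e$ is here small in terms of $T_1$.
\end{remark}

\subsection{Main ideas}

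We work with the scalar equation \eqref{KG}, in which only even powers of $\e$ occur. Adding to $u_0$ the third harmonic $\frac\lambda8\e^2e^{3i\theta}g^3$ and its conjugate already leaves a residual of order $\e^2$. The resulting mismatch in the initial data is also of order $\e^2$, so it need not be corrected. In the first order system of \cite{BLZ}, the corresponding truncation leaves a residual of order $\e$, and the rate $\e^2$ is reached only after two more orders of the WKB cascade. That cascade, with its projections, linearized Schr\"odinger equations and prepared data, is absent from our proof of Theorem \ref{thm:main}.

To prevent exponential growth, we regard $u_0$ as a multiplier on $H^{s-4}$. Its operator norm is bounded by $C\|g\|_{W^{s,6}}$, which is square integrable in time. Since the nonlinearity is cubic, this is exactly what Gronwall's inequality requires. The pointwise decay of $g$ used in \cite{BLZ} is therefore unnecessary, and so is the $L^1$ assumption.

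The ingredients have clear precedents. Justifying a cubic modulation equation by a third harmonic corrector and Gronwall's inequality is the method of Kirrmann, Schneider and Mielke \cite{KSM}, and this corrector appears in \cite{BLZ,SWZ,LLY}. The use of a time integrable linearized term comes from \cite{BLZ}, and global Strichartz bounds for $g$ are used in \cite{LW,SWZ}. Bao, Lu and Zheng \cite{BLZh} combine an $O(\e^2)$ residual with an energy estimate and a bootstrap for the Klein-Gordon-Schr\"odinger system. The recursion in Section \ref{sec:WKB} is the usual WKB, or modulated Fourier, expansion; see \cite{FS,BLZ}. Our contribution is the short route from these ideas to Theorems \ref{thm:main} and \ref{thm:high}.

Section \ref{sec:stab} contains the stability lemma, and Section \ref{sec:err} proves Proposition \ref{prop:NLS} and Theorem \ref{thm:main}. Section \ref{sec:WKB} is needed only for Theorem \ref{thm:high}.

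\section{Stability of approximate solutions}\label{sec:stab}

\subsection{Multipliers}

We use the Kato-Ponce inequality \cite[Theorem 1]{GO}: if $r>0$, $1<p<\infty$, $1<p_k,q_k\le\infty$ and $\frac1p=\frac1{p_k}+\frac1{q_k}$ for $k=1,2$, then
\begin{equation}\label{KP}
\|fw\|_{W^{r,p}}\le C\big(\|f\|_{W^{r,p_1}}\|w\|_{L^{q_1}}+\|f\|_{L^{p_2}}\|w\|_{W^{r,q_2}}\big).
\end{equation}
Let $r>\frac32$, and let $[f]_r$ denote the operator norm of $w\mapsto fw$ on $H^r$. This norm is submultiplicative, and
\begin{equation}\label{mult}
[f]_r\le C\|f\|_{H^r},\qquad [f]_r\le C\|f\|_{W^{r,6}}.
\end{equation}
The first bound says that $H^r$ is an algebra. The second follows from
\[
\|fw\|_{H^r}\le C\big(\|f\|_{W^{r,6}}\|w\|_{L^3}+\|f\|_{L^\infty}\|w\|_{H^r}\big)
\]
and the embeddings $H^r\subset L^3$ and $W^{r,6}\subset L^\infty$.

\subsection{The stability lemma}

Put $\Omega:=(1-\e^2\Delta)^{1/2}$, so that $P=\e^2\p_t^2+\e^{-2}\Omega^2$. Duhamel's formula reads
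\[
w(t)=\cos\Big(\frac{t\Omega}{\e^2}\Big)w(0)+\Omega^{-1}\sin\Big(\frac{t\Omega}{\e^2}\Big)\e^2\p_tw(0)
+\int_0^t\Omega^{-1}\sin\Big(\frac{(t-t')\Omega}{\e^2}\Big)Pw(t')\dd t'.
\]
The three Fourier multipliers have symbols bounded by one. Therefore
\begin{equation}\label{lin}
\|w(t)\|_{H^r}\le\|w(0)\|_{H^r}+\|\e^2\p_tw(0)\|_{H^r}+\int_0^t\|Pw\|_{H^r}\dd t'.
\end{equation}
For $\frac32<r\le s$, the usual contraction argument for the pair $(u,\e^2\Omega^{-1}\p_tu)$ in $H^r\times H^r$ gives a unique maximal solution $u\in C([0,T^*_\e);H^r)$ of \eqref{KG}--\eqref{data}. The nonlinearity involves only the first component, so $\|u(t)\|_{H^r}$ is unbounded on $[0,T_\e^*)$ if $T^*_\e<\infty$.

In the next lemma, $v$ is the approximation and $z$ is a corrector.

\begin{lemma}\label{lem:stab}
Let $r>\frac32$, let $u\in C([0,T];H^r)$ solve \eqref{KG}--\eqref{data}, and let $v,z\in C^2([0,T];H^r)$. Set
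\begin{align*}
\eta:={}&\|z\|_{L^\infty(0,T;H^r)}+\|P(v+z)+\lambda v^3\|_{L^1(0,T;H^r)}\\
&+\|(v+z)(0)-\phi\|_{H^r}+\|\e^2\p_t(v+z)(0)-\psi\|_{H^r}.
\end{align*}
Then
\[
\|(u-v)(T)\|_{H^r}\le\eta\,\exp\Big(|\lambda|\int_0^T([u]_r+[v]_r)^2\dd t\Big).
\]
\end{lemma}

\begin{proof}
The function $w=u-v-z$ satisfies
\[
Pw=-\lambda(u^2+uv+v^2)(u-v)-\big(P(v+z)+\lambda v^3\big).
\]
By \eqref{lin}, for $t\le T$,
\[
\|(u-v)(t)\|_{H^r}\le\eta+|\lambda|\int_0^t([u]_r+[v]_r)^2\|u-v\|_{H^r}\dd t'.
\]
Gronwall's inequality concludes the proof.
\end{proof}

\section{Error estimates in the nonrelativistic regime}\label{sec:err}

\subsection{Proof of Proposition \ref{prop:NLS}}\label{sec:NLS}

We quote two estimates for the Schr\"odinger equation. The first is the Strichartz estimate \cite{KT}: if $2i\p_ta-\Delta a=F$ on $J=[t_0,t_1]$, then
\begin{equation}\label{Str}
\|a\|_{X^r(J)}\le C\big(\|a(t_0)\|_{H^r}+\|F\|_{L^q(J;W^{r,p})}\big),\qquad (q,p)=(1,2)\text{ or }(\tfrac65,\tfrac{18}{11}),
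\end{equation}
with $C$ independent of $J$. The second is the interaction Morawetz inequality \cite{CKSTT}: for $\lambda>0$ and $T<T^*$,
\begin{equation}\label{Mor}
\int_0^T\|g\|_{L^4}^4\dd t\le C_\lambda\sup_{t\le T}\|g(t)\|_{H^1}^4.
\end{equation}
(The function $\sqrt{3\lambda}\,g(-2t)$ solves the equation in the normalization of \cite{CKSTT}.)

Since $H^s$ is an algebra, \eqref{Str} with $(q,p)=(1,2)$ gives $g\in X^s_T$ for every $T<T^*$. This settles the case $\lambda<0$.

Let $\lambda>0$. Conservation of mass and energy bounds $g$ in $H^1\subset L^6$. By \eqref{Mor} and H\"older's inequality $\|g\|_{L^{9/2}}^6\le\|g\|_{L^4}^4\|g\|_{L^6}^2$, the norm of $g$ in $L^6(0,T^*;L^{9/2})$ is bounded in terms of $\lambda$ and $\|g(0)\|_{H^1}$. Two applications of \eqref{KP} give $\||g|^2g\|_{W^{s,18/11}}\le C\|g\|_{L^{9/2}}^2\|g\|_{W^{s,6}}$. Hence \eqref{Str} yields, on each $J=[t_0,t_1]\subset[0,T^*)$,
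\[
\|g\|_{X^s(J)}\le C\|g(t_0)\|_{H^s}+C\|g\|_{L^6(J;L^{9/2})}^2\|g\|_{X^s(J)}.
\]
Any $[0,T]\subset[0,T^*)$ splits into a number of intervals $J$, bounded independently of $T$, on which $C\|g\|^2_{L^6(J;L^{9/2})}\le\frac12$. On each of them $\|g\|_{X^s(J)}\le2C\|g(t_0)\|_{H^s}$. Thus $\|g\|_{X^s_T}$ is bounded independently of $T$, which gives $T^*=\infty$ and the bound for $M$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $r:=s-4>\frac32$, and define
\[
h:=\frac\lambda8g^3,\qquad z:=2\e^2\re(e^{3i\theta}h).
\]
By Proposition \ref{prop:NLS}, equation \eqref{NLS} and the algebra property,
\begin{equation}\label{gh}
\|\p_t^kg(t)\|_{H^{s-2k}}+\|\p_t^kh(t)\|_{H^{s-2k}}\le C,\qquad k=0,1,2,\quad t\in I.
\end{equation}
For any amplitude $a(t,x)$ and any integer $p$,
\begin{equation}\label{harm}
P(e^{ip\theta}a)=e^{ip\theta}\big(\e^{-2}(1-p^2)a+2ip\,\p_ta-\Delta a+\e^2\p_t^2a\big).
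\end{equation}
Also $u_0^3=2\re(3e^{i\theta}|g|^2g+e^{3i\theta}g^3)$. In $P(u_0+z)+\lambda u_0^3$, the terms of order one therefore cancel: the first harmonic by \eqref{NLS}, and the third because $8h=\lambda g^3$. We obtain
\begin{align*}
P(u_0+z)+\lambda u_0^3&=2\e^2\re\big(e^{i\theta}\p_t^2g+e^{3i\theta}(6i\p_th-\Delta h+\e^2\p_t^2h)\big),\\
(u_0+z)(0)-\phi&=2\e^2\re h(0),\\
\e^2\p_t(u_0+z)(0)-\psi&=2\e^2\re\big(\p_tg+3ih+\e^2\p_th\big)(0).
\end{align*}
By \eqref{gh}, these three expressions and $z$ are $O(\e^2)$ in $H^r$, uniformly on $I$. So Lemma \ref{lem:stab} applies with $v=u_0$ and $\eta\le C\e^2(1+T)$.

For $t\in I$ with $t<T_\e^*$, put
\[
y(t):=\|(u-u_0)(t)\|_{H^r},\qquad Y(t):=\int_0^ty^2\dd t'.
\]
By \eqref{mult}, $[u]_r+[u_0]_r\le C(\|g\|_{W^{s,6}}+y)$. The lemma thus gives
\[
y(t)\le C\e^2(1+t)\exp\big(CM^2+CY(t)\big).
\]
Hence there is a constant $B\ge1$ such that $y(t)\le B\e^2(1+t)$ whenever $Y(t)\le1$. Choose $T_0:=1/(8B^2)$. If $t\le T_0\e^{-4/3}$ and $Y(t)\le1$, then, since $Y$ is nondecreasing,
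\[
Y(t)\le B^2\e^4\,t(1+t)^2\le4B^2T_0=\tfrac12.
\]
As $Y$ is continuous and $Y(0)=0$, it never reaches $1$ on $I_\e\cap[0,T^*_\e)$. So \eqref{main} holds on this set. In particular $u$ is bounded in $H^r$ there, which excludes $T^*_\e\in I_\e$. This proves the theorem. \qed

\medskip

We record for later use that
\begin{equation}\label{Y}
\int_{I_\e}\|u-u_0\|_{H^{s-4}}^2\dd t\le1.
\end{equation}

\section{WKB solutions of higher order}\label{sec:WKB}

In this section $s>4N+4+\frac32$ and $s_j:=s-4j$.

\subsection{The cascade}

We look for amplitudes $u_{j,p}=\overline{u_{j,-p}}$ that vanish unless $j\ge0$, $p$ is odd and $|p|\le2j+1$, starting from $u_{0,1}=g$. Put
\[
f_{j,p}:=\lambda\sum_{j_1+j_2+j_3=j}\ \sum_{p_1+p_2+p_3=p}u_{j_1,p_1}u_{j_2,p_2}u_{j_3,p_3}.
\]
Insert $\sum\e^{2j}e^{ip\theta}u_{j,p}$ into \eqref{KG}--\eqref{data} and use \eqref{harm}. The coefficients of $\e^{2j}$ vanish if
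\begin{align}
&(p^2-1)u_{j+1,p}=(2ip\,\p_t-\Delta)u_{j,p}+\p_t^2u_{j-1,p}+f_{j,p},&&0\le j\le N,\label{rec}\\
&\sum_pu_{j,p}(0)=0,\qquad\sum_p\big(ip\,u_{j,p}+\p_tu_{j-1,p}\big)(0)=0,&&1\le j\le N.\label{recdata}
\end{align}
Both sides of \eqref{rec} vanish if $p$ is even or $|p|>2j+3$, and the equations for $p$ and $-p$ are conjugate. For $p=1$, \eqref{rec} is a Schr\"odinger equation for $u_{j,1}$. For $|p|\ge3$, it is an explicit formula for $u_{j+1,p}$.

\subsection{Regularity of the amplitudes}

For $r>\frac32$, \eqref{KP} and \eqref{mult} give, with $C$ independent of $T$,
\begin{equation}\label{alg}
\|ab\|_{X_T^r}\le C\|a\|_{X_T^r}\|b\|_{X_T^r},\qquad
\|abc\|_{L^1(0,T;H^r)}\le C\|a\|_{X_T^r}\|b\|_{X_T^r}\|c\|_{X_T^r}.
\end{equation}
For the first bound, use \eqref{KP} with $p=2,6$ and the undifferentiated factor in $L^\infty$. For the second, use $\|abc\|_{H^r}\le[a]_r[b]_r\|c\|_{H^r}$.

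For $0\le j\le N$, we write $a\in\cA_j$ if
\[
\|\p_t^ka\|_{X_T^{s_j-2k}}\le C(1+T)^j\quad\text{for all }T\in I\text{ and all }k\ge0\text{ with }s_j-2k>\tfrac32.
\]
The values $k=0,1,2$ are always allowed. By the definition, Leibniz' rule and \eqref{alg},
\begin{equation}\label{rules}
a\in\cA_{j-1}\ \Longrightarrow\ a,\ \Delta a,\ \p_ta,\ \p_t^2a\in\cA_j,\qquad\quad
\cA_j\cdot\cA_l\subset\cA_{j+l}\quad(j+l\le N).
\end{equation}

\begin{proposition}\label{prop:amp}
The system \eqref{rec}--\eqref{recdata} has a solution, independent of $\e$, such that for $0\le j\le N$,
\[
u_{j,\pm1}\in\cA_j,\qquad u_{j+1,p}\in\cA_j\quad\text{for }|p|\ge3.
\]
\end{proposition}

\begin{proof}
For $j=0$, \eqref{rec} consists of \eqref{NLS} and $u_{1,3}=\frac\lambda8g^3$. Proposition \ref{prop:NLS} bounds $g$ in $X_T^s$. Its time derivatives are bounded successively by means of \eqref{NLS} and \eqref{alg}. So $g$ and $u_{1,3}$ belong to $\cA_0$.

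Let $1\le j\le N$, and assume the assertion for smaller indices. All the amplitudes $u_{l,p}$ with $l\le j$, other than $u_{j,\pm1}$, are then known and satisfy $u_{l,p}\in\cA_l$. For $a=u_{j,1}$, equation \eqref{rec} reads
\begin{equation}\label{linS}
2i\p_ta-\Delta a+3\lambda(2|g|^2a+g^2\bar a)=F,
\end{equation}
where $-F$ is the sum of $\p_t^2u_{j-1,1}$ and of those products in $f_{j,1}$ whose factors are all known. By \eqref{rules}, $F\in\cA_j$. Moreover,
\[
\|F\|_{L^1(0,T;H^{s_j})}\le CT(1+T)^{j-1}+C(1+T)^j\le C(1+T)^j,
\]
where the products are estimated by the second bound in \eqref{alg}. The two conditions \eqref{recdata} prescribe $2\re a(0)$ and $-2\im a(0)$ as real functions, built from known amplitudes and bounded in $H^{s_j}$.

Equation \eqref{linS} is a bounded, real-linear perturbation of the free equation, so it has a unique solution $a\in C(I;H^{s_j})$ with these data. Since $\int_I[g]_{s_j}^2\dd t\le CM^2$, Duhamel's formula and Gronwall's inequality give $\|a\|_{L^\infty(0,T;H^{s_j})}\le C(1+T)^j$. The term $2|g|^2a+g^2\bar a$ then obeys the same bound in $L^1(0,T;H^{s_j})$, and \eqref{Str} gives $\|a\|_{X_T^{s_j}}\le C(1+T)^j$. The time derivatives of $a$ are bounded successively by means of \eqref{linS} and \eqref{alg}. Hence $a\in\cA_j$.

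It follows that $f_{j,p}\in\cA_j$ for every $p$. For $|p|\ge3$ we also have $u_{j,p},u_{j-1,p}\in\cA_{j-1}$. So \eqref{rec} defines $u_{j+1,p}$, and it belongs to $\cA_j$ by \eqref{rules}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:high}}

Proposition \ref{prop:amp} gives \eqref{amp}. Fix $T\in I_\e$, let $r:=s_N-4>\frac32$, and put $\delta:=\e^2(1+T)\le2$. We apply Lemma \ref{lem:stab} with
\[
v:=\sum_{j=0}^N\e^{2j}u_j,\qquad z:=\e^{2N+2}\sum_{|p|\ge3}e^{ip\theta}u_{N+1,p}.
\]
By \eqref{harm}, \eqref{rec} and \eqref{recdata},
\begin{align*}
P(v+z)+\lambda v^3={}&\e^{2N+2}\sum_pe^{ip\theta}\p_t^2u_{N,p}\\
&+\e^{2N+2}\sum_{|p|\ge3}e^{ip\theta}(2ip\,\p_t-\Delta+\e^2\p_t^2)u_{N+1,p}\\
&+\lambda\sum_{\substack{j_1,j_2,j_3\le N\\ j_1+j_2+j_3>N}}\e^{2(j_1+j_2+j_3)}u_{j_1}u_{j_2}u_{j_3},\\
(v+z)(0)-\phi={}&z(0),\\
\e^2\p_t(v+z)(0)-\psi={}&\e^{2N+2}\Big(\sum_p\p_tu_{N,p}+\sum_{|p|\ge3}(ip+\e^2\p_t)u_{N+1,p}\Big)(0).
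\end{align*}
All the amplitudes $u_{N,p}$ and $u_{N+1,p}$ occurring here belong to $\cA_N$. Hence $z$, the two initial errors and the first two sums in the residual are bounded in $H^r$ by $C\e^{2N+2}(1+T)^N$ on $[0,T]$. Next, $\|\e^{2j}u_j\|_{X^r_T}\le C\delta^j$, so by \eqref{alg} the cubic sum is bounded in $L^1(0,T;H^r)$ by $C\delta^{N+1}$. Altogether $\eta\le C\delta^{N+1}$.

Finally, \eqref{mult} and \eqref{Y} give
\[
\int_0^T([u]_r+[v]_r)^2\dd t\le C\Big(\int_0^T\|u-u_0\|_{H^{s-4}}^2\dd t+\|u_0\|_{X^r_T}^2+\|v\|_{X^r_T}^2\Big)\le C.
\]
Lemma \ref{lem:stab} yields $\|(u-v)(T)\|_{H^r}\le C\delta^{N+1}$. Since $T\in I_\e$ is arbitrary, this is \eqref{high}. \qed

\end{document}
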